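\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remdef}[theorem]{Remark/Definition}
\newtheorem*{notationn}{Notation}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\Bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Am}{\mathrm A}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
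\DeclareMathOperator{\Mod}{Mod}

\title[A homotopy criterion for amalgamation]{A homotopy criterion for amalgamation and the homology groups of simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in a simple theory, an independent system of models extends from a full subcomplex to a finite simplicial complex exactly when the induced map to the classifying space of the category of models extends continuously. It follows that all the higher homotopy groups of this space are compact Hausdorff groups. So is $H_2(p)$ for every Lascar strong type $p$, and a $2$-shell which is a boundary bounds a $3$-chain of length $4$. Similar statements hold in the first degree in which homology appears.

Conversely, every compact metrizable abelian group occurs as $H_2(p)$ in a countable simple theory.
\end{abstract}

\maketitle

\section{Introduction}

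In \cite{GKK1},\cite{GKK2}, Goodrick, Kim and Kolesnikov attached homology groups $H_n(p)$ to a strong type $p$, in order to measure the failure of type amalgamation. For stable theories this was achieved, building on \cite{Hr}. There the first non-vanishing group $H_n(p)$ is a profinite Galois group, and it is the obstruction to $(n+2)$-amalgamation \cite{GKK2},\cite{GKK3}. Outside stability, degree $1$ is understood. B. Kim, S. Kim and Lee \cite{KKL} proved that $H_1(p)=0$ for a Lascar type in a rosy theory, although the chains which fill $1$-shells cannot be bounded in length, and for a strong type $H_1(p)$ is a quotient of the Lascar group \cite{DKL}. In higher degrees the stable picture already breaks down for simple theories, where $4$-amalgamation can fail over a model. What the groups measure there was left open in \cite{GKK1}.

A parallel question comes from Campion, Cousins and Ye \cite{CCY}, who identified the Lascar group of $T$ with the fundamental group of the classifying space $|\Mod(T)|$. They asked what the higher homotopy groups of this space mean, how they relate to amalgamation, and how their construction relates to $H_n(p)$. For the dense cyclic order, $\pi_2$ is $\mathbb Z$ \cite{CY}.

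In this paper we answer these questions for simple theories. The main result (Theorem \ref{main}) is that homotopy is the \emph{only} obstruction to extending an independent system of models from a full subcomplex. In particular, a system on a flag complex amalgamates if and only if it is null-homotopic. No subdivision is involved in these statements, so spheres and homotopies have bounded size. We deduce that all the groups $\pi_n(|\Mod(T)|)$ are compact Hausdorff (Theorem \ref{compact}). For $n=1$ this is Kim's theorem that simple theories are $G$-compact \cite{K}.

We then turn to types. For every Lascar type $p$, we compute $H_2(p)$ as a quotient of $\pi_2$ by a closed subgroup, and we show that a $2$-shell which is a boundary bounds a chain of length $4$. The same holds in degree $n$, with length $n+2$, if the lower homology groups of all types vanish (Theorems \ref{homology} and \ref{equiv}). Beyond that degree we obtain only a spectral sequence. Finally, every compact metrizable abelian group occurs as $H_2(p)$, and as $\pi_n$ for any given $n\geq2$ (Theorem \ref{realize}). So in simple theories $H_2(p)$ need not be profinite.

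Independent systems of models are due to Shelah \cite[XII.2]{Sh}; for simple theories see \cite{U}. The idea that diagrams of models inherit a good independence relation appears in \cite{BPV} and \cite{LRV}. Our coheir cones develop the proof of \cite[Theorem 2.1]{KKL}. The examples adapt a coding device from Chernikov's simple theory whose Lascar group is a circle \cite{Ch}.

\medskip

The rest of this section fixes terminology. {\bf Throughout, $T$ is a complete simple theory, we work in $\CM^{\mathrm{heq}}$ for a monster model $\CM$, and $\ind$ is non-forking independence.} We use the forking calculus and the independence theorem for hyperimaginaries \cite{KP},\cite{HKP}. A \emph{closed set} is a small set $B=\bdd(B)$, so that types over closed sets are Lascar types. If $T$ eliminates hyperimaginaries, one may read $\mathrm{acl}^{\mathrm{eq}}$ for $\bdd$. A model $M$ is identified with the closed set $\dcl(M)$.

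\begin{notationn}
A \emph{complex} $K$ is a finite, non-empty, downward closed family of finite sets, called its faces. We write $K^+$ for the poset of non-empty faces, $|K|$ for the geometric realization, and $*$ for the join. The complex of all subsets of $s$ is $[s]$, and that of the proper subsets is $\Bd[s]$. We drop braces and union signs, so $\Bd[ab]$ is two points and $\sigma a$ is $\sigma\cup\{a\}$.

A subcomplex $L\subseteq K$ is \emph{full} if it contains every face of $K$ whose vertices lie in $L$. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. The join of $n$ copies of $\Bd[ab]$ is denoted $O_n$. It is a flag $(n-1)$-sphere, and $O_0=\{\emptyset\}$.
\end{notationn}

\begin{remdef}
For closed $B$, let $\Mod_B$ be the category of small models containing $B$, with the elementary maps over $B$, and let $X_B$ be its classifying space. It is connected, and it is contractible if $B$ is a model. For $B\subseteq C$ there is a forgetful map $X_C\to X_B$.

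An object of $\Mod_{\bdd(\emptyset)}$ amounts to a model together with an identification of its copy of $\bdd(\emptyset)$, and embeddings transport such identifications bijectively. Hence $X_{\bdd(\emptyset)}$ is, up to homotopy, a covering space of $|\Mod(T)|$, and the two have the same $\pi_n$ for $n\geq2$.

A \emph{diagram} on $K$ is a functor $f$ from $K$ to closed sets and elementary maps. It is \emph{over} its base $B=f(\emptyset)$; up to isomorphism, all its maps fix $B$. It is a \emph{diagram of models} if $f(\sigma)$ is a model for all $\sigma\in K^+$. Then $f\res K^+$ induces a map
\[|f|\colon |K|\to X_B.\]
A \emph{morphism} is a natural transformation, and a morphism $f\to g$ over $B$ gives a homotopy $|f|\simeq|g|$. An example is the diagonal map $f\to f^{\CU}$, where $f^\CU$ is obtained by replacing each $f(\sigma)$, $\sigma\in K^+$, with its ultrapower by $\CU$.
\end{remdef}

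\begin{definition}
An increasing family $(A_\sigma)_{\sigma\in K}$ of closed sets is \emph{independent} if $A_U\ind_{A_{U\cap V}}A_V$ for all subcomplexes $U,V$, where $A_U=\bigcup_{\sigma\in U}A_\sigma$. A diagram $f$ is a \emph{system} if, for every face $\rho$, the images in $f(\rho)$ of the sets $f(\sigma)$, $\sigma\subseteq\rho$, form an independent family. A system \emph{amalgamates} if it extends to a system on the simplex spanned by all its vertices. Extensions of systems of models are understood to be systems of models.
\end{definition}

\begin{remark}\label{list}
\begin{enumerate}
\item List the faces as $\sigma_0=\emptyset,\sigma_1,\dots$, each after its subsets. A family is independent if and only if
\[A_{\sigma_i}\ind_{A_{\Bd[\sigma_i]}}A_{\sigma_0}\cdots A_{\sigma_{i-1}}\quad\text{for all }i>0.\]
To see that this suffices, let $\sigma$ be the last face, and remove it from $U,V$ to get $U',V'$. Inductively $A_{U'}\ind_{A_{U'\cap V'}}A_{V'}$. If $\sigma\in V$, then $A_{U'}\ind_{A_{V'}}A_\sigma$, so $A_{U'}\ind_{A_{U'\cap V'}}A_V$. This is the claim if $\sigma\notin U$, and implies it by base monotonicity if $\sigma\in U$.
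\item Hence a family on $[\sigma]\cup[\tau]$ is independent if it is so on $[\sigma]$ and on $[\tau]$, and $A_\sigma\ind_{A_{\sigma\cap\tau}}A_\tau$.
\item Systems which agree on the intersection of their domains glue to a system.
\end{enumerate}
\end{remark}

\begin{fact}\label{it}
Every system of models on $\Bd[ab]$ or on $\Bd[abc]$ amalgamates.
\end{fact}

Indeed, extension or the independence theorem places the vertices independently, with the prescribed types of pairs. One then places each given edge independently from everything so far over its two vertices, and adds a model on top.

\begin{definition}[\cite{GKK2},\cite{KKL}]
Let $p\in S(B)$ be the type of a possibly infinite tuple over a closed set $B$. A \emph{$p$-system} is a system $f$ over $B$, with vertices in $\omega$, in which each vertex is sent to some $\bdd(Ba)$ with $a\models p$, and each $f(\sigma)$ is the closure of $B$ and the images of its vertices. An \emph{$n$-simplex} of $p$ is a $p$-system on $[s]$, where $s=\{s_0<\dots<s_n\}$, and its boundary is $\sum_i(-1)^if\res[s\setminus\{s_i\}]$. The homology groups of the resulting chain complex are the $H_n(p)$. The \emph{length} of a chain is the sum of the absolute values of its coefficients.

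A $p$-system on an oriented triangulated $n$-sphere gives an $n$-cycle. If the sphere is $\Bd[s]$, this cycle is an \emph{$n$-shell}. We say that $p$ has \emph{weak $(n+2)$-amalgamation} if every $n$-shell bounds a chain of length at most $n+2$. For $n=1$ this is the notion of \cite{KKL}.
\end{definition}

\section{Amalgamation over a system}\label{sec:amal}

In this section we prepare the tool for the main theorem: over a model, any two cones on a system can be amalgamated. We begin with two lemmas which take care of independence.

\begin{lemma}\label{straight}
Let $L\subseteq K$, let $f$ be a system on $L$, let $d$ be a diagram of models on $K$, and let $\eta\colon f\to d\res L$ be a morphism. Assume that for every $\rho\in K$ the image of $f\res(L\cap[\rho])$ in $d(\rho)$ is independent. (This is automatic if $L$ is full.) Then $f$ extends to a system $g$ on $K$, and $\eta$ extends to a morphism $g\to d^\CU$ for some $\CU$. The new sets $g(\sigma)$ are models, and they can be made to realize any given type over $f(\emptyset)$.
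\end{lemma}

\begin{proof}
An iterated ultrapower is an ultrapower, so it suffices to add one minimal face $\sigma\in K\setminus L$ while keeping the assumption. Let $A\subseteq d(\sigma)$ be the union of the images of the $f(\tau)$, $\tau\subsetneq\sigma$. Choose a model $N\supseteq A$ which realizes the given type, with $N\ind_Ad(\sigma)$. For a sufficiently regular $\CU$ we can embed $N$ into $d(\sigma)^\CU$ over $d(\sigma)$. Put $g(\sigma)=N$. For $\rho\supseteq\sigma$, the type of $d(\sigma)^\CU$ over $d(\rho)$ is finitely satisfiable in $d(\sigma)$. So $N\ind_Ad(\rho)$, and Remark \ref{list}(1) applies.
\end{proof}

Next let $Z_0\subseteq Z$ be complexes on the same vertices. Choose disjoint non-empty finite \emph{blocks} $z^\sharp$, one for each vertex $z$, and a finite set $A$ disjoint from them. Put $\tau^\sharp=A\cup\bigcup_{z\in\tau}z^\sharp$ and $Z^\sharp=\bigcup_{\tau\in Z}[\tau^\sharp]$.

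\begin{lemma}\label{blocks}
Let $f$ be a system of models on $Z_0^\sharp$. If the system $\tau\mapsto f(\tau^\sharp)$ on $Z_0$ extends to a system $g$ on $Z$, then $f$ extends to $Z^\sharp$.
\end{lemma}

\begin{proof}
For $\sigma\in Z^\sharp$ let $\sigma^\flat$ be the least $\tau$ with $\sigma\subseteq\tau^\sharp$. We apply Lemma \ref{straight} to $d(\sigma)=g(\sigma^\flat)$. So fix $\tau\in Z$, and work in $g(\tau)$. List $Z_0\cap[\tau]$ as $\tau_0,\tau_1,\dots$, compatibly with inclusion. List the faces $\sigma$ of $Z_0^\sharp\cap[\tau^\sharp]$ first by $\sigma^\flat$, and then compatibly with inclusion.

Suppose $\sigma^\flat=\tau_i$, and let $E$ be the union of the sets $f(\sigma')$ with $\sigma'\subseteq\tau_i^\sharp$ listed before $\sigma$. Since $f$ is a system, $f(\sigma)$ is independent from $E$ over its proper faces. Since $g$ is a system, and $E$ contains $g(\tau')$ for all $\tau'\subsetneq\tau_i$, we have $f(\sigma)\ind_Eg(\tau_0)\cdots g(\tau_{i-1})$. Transitivity and Remark \ref{list}(1) finish the proof.
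\end{proof}

{\bf In the rest of this section, a system is a system of models whose base is also a model, unless stated otherwise.}

\begin{remdef}\label{over}
For a complex $R$ and $k\in\{2,3\}$, let $\Am_k(R)$ be the statement that every system on $\Bd[a_1\cdots a_k]*R$ extends to $[a_1\cdots a_k]*R$.

By Lemma \ref{blocks}, $\Am_k(R)$ remains true if the $a_i$ are replaced by blocks and both complexes are joined with a simplex $[A]$. We call this applying $\Am_k(R)$ \emph{over $A$}. When $A\neq\emptyset$, this is possible even if the base of the given system of models is not a model.
\end{remdef}

\begin{definition}
Let $e$ be a system on $K$ and $b$ a new vertex. A \emph{coheir cone} on $e$ is a system $\hat e\supseteq e$ on $[b]*K$ such that, for some $\CU$, the diagonal maps on $e$ extend to a morphism from $\hat e$ to the diagram $\sigma\mapsto e(\sigma\setminus\{b\})^\CU$.
\end{definition}

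Clearly coheir cones restrict to subcomplexes of $K$. Any model containing the base is a coheir cone for $K=\{\emptyset\}$.

\begin{lemma}\label{coheir}
Let $K$ be full in $K'$ and let $e$ be a system on $K'$. Every coheir cone $\hat e$ on $e\res K$ extends to a coheir cone on $e$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{straight} to $e\cup\hat e$ and the diagram $\sigma\mapsto e(\sigma\setminus\{b\})^\CU$ on $[b]*K'$. If $\sigma\in K'$, and $\sigma_0$ is its largest face in $K$, then $e\cup\hat e$ is defined on the part $[\sigma]\cup[\sigma_0b]$ of $[\sigma b]$. It is independent there by Remark \ref{list}(2), because $e(\sigma_0)^\CU\ind_{e(\sigma_0)}e(\sigma)$.
\end{proof}

\begin{proposition}\label{octa}
$\Am_2(O_n)$ and $\Am_3(O_n)$ hold for every $n$.
\end{proposition}

\begin{proof}
The case $n=0$ is Fact \ref{it}. Let $n\geq1$, and assume both statements for all $j<n$. We argue in a series of claims.

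\medskip
{\em Claim 1.} Let $S$ be $O_n$, or the join of $O_{n-1}$ with a simplex, and let $Y$ be full in $S$. Every system on $(\Bd[ab]*S)\cup([ab]*Y)$ extends to $[ab]*S$.

\medskip
{\em Proof of Claim 1.} Add the remaining vertices $w$ of $S$ to $Y$ one at a time. The neighbours of $w$ in $Y$ span a complex $[A]*O_j$ with $j<n$. Apply $\Am_3(O_j)$ over $A$ to $a,b,w$. We have proved Claim 1.

\medskip
By Fact \ref{it} and Claim 1 with $Y=\{\emptyset\}$, we have $\Am_2(O_n)$. It follows that a system on $O_{n+2}$ amalgamates as soon as one \emph{diagonal} can be added, that is, as soon as it extends when one factor $\Bd[x\bar x]$ is replaced by $[x\bar x]$. Indeed, the other diagonals are then added by $\Am_2(O_n),\dots,\Am_2(O_0)$, each applied over the preceding diagonals.

\medskip
{\em Claim 2.} Write $O_{n+2}=\Bd[v\bar v]*\Bd[y\bar y]*\Bd[x\bar x]*R$. Let $f,f'$ be systems on $O_{n+2}$, and let $g,g'$ be systems on $[vyx\bar x]*R$ which agree with $f,f'$, respectively, on common faces. Suppose that $f=f'$ and $g=g'$ on all faces not containing the edge $vy$. Then $f$ amalgamates if and only if $f'$ does.

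\medskip
{\em Proof of Claim 2.} Let $F$ be an amalgam of $f$. Glue $g$ to the restrictions of $F$ to $[vyx\bar v\bar y]*R$ and $[vy\bar x\bar v\bar y]*R$, and apply $\Am_3(R)$ over $vy$ to the blocks $x$, $\bar x$, $\bar v\bar y$. The result restricts to a system on $\Bd[v\bar v]*\Bd[y\bar y]*[x\bar x]*R$ which extends $f$ and $g$. The faces of this complex which contain $vy$ all lie in the domain of $g$. Replacing $g$ by $g'$ on them, we add a diagonal to $f'$. By symmetry we have proved Claim 2.

\medskip
{\em Claim 3.} Every system $f$ on $O_{n+2}$ amalgamates.

\medskip
{\em Proof of Claim 3.} Write $O_{n+2}=\Bd[b\bar b]*\Bd[c\bar c]*Q$, with $Q=\Bd[x\bar x]*R$, and put $Q'=[x\bar x]*R$. By $\Am_2(R)$, extend $f\res Q$ to a system $e$ on $Q'$. By Lemma \ref{coheir}, there is a coheir cone $\hat e$ on $e$ which agrees with $f$ on $[b]$. We use Claim 2 to modify $f$ until $b$ is the apex of a coheir cone.

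First we arrange that $f=\hat e$ on $[b]*Q$. Suppose that they agree on $[b]*Y$, with $Y$ full in $Q$. Let $v$ be a further vertex of $Q$, and let $R_v\cong O_{n-1}$ be its link in $Q$. By $\Am_2(R_v)$ over $vb$, the restriction of $f$ to $[vb]*\Bd[c\bar c]*R_v$ extends to some $g$ on $[vbc\bar c]*R_v$. By Claim 1, there is $g'$ on the same complex which agrees with $g$ on $\Bd[vb]*[c\bar c]*R_v$, and with $\hat e$ on $[vb]*(Y\cap R_v)$. By Claim 2 we may replace $f$ by $g'$ on the faces containing $vb$. This adds $v$ to $Y$.

So assume that $f=\hat e$ on $[b]*Q$. For $y\in\{c,\bar c\}$, apply $\Am_3(R)$ over $b$ to $x,\bar x,y$. This gives a system $g_y$ on $[by]*Q'$ which extends $\hat e$ and $f\res([by]*Q)$. The faces of $g_c$ and $g_{\bar c}$ which omit $b$ form a system $e'$ on $\Bd[c\bar c]*Q'$. By Lemma \ref{coheir}, $\hat e$ extends to a coheir cone $\hat e'$ on $e'$. On the faces of $[by]*Q'$ not containing $by$, it agrees with $g_y$. Hence, by two uses of Claim 2, we may assume that $f=\hat e'$ on $[b]*\Bd[c\bar c]*Q$.

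By Lemma \ref{coheir} again, this coheir cone extends to one on the restriction of $f$ to $[\bar b]*\Bd[c\bar c]*Q$. This adds the diagonal $b\bar b$, and we have proved Claim 3.

\medskip
Finally we prove $\Am_3(O_n)$. With $Q,Q',R$ as above, let $f$ be a system on $\Bd[abc]*Q$. By $\Am_2(R)$ over $a$, extend $f\res([a]*Q)$ to $[a]*Q'$. Take a copy of this extension with $a$ renamed $a'$. By $\Am_2(R)$ over $x\bar x$, the two extend to a system $k$ on $[aa']*Q'$.

Now form a system on the join of $Q$ with the $4$-cycle $a,a',b,c$. Use $k$ on $[aa']*Q$, the renamed copy of $f\res([ab]*Q)$ on $[a'b]*Q$, and $f$ on the rest. By Claim 3 it has an amalgam $F$. Glue $k$ to the restrictions of $F$ to $[aa'bcx]*R$ and $[aa'bc\bar x]*R$, and apply $\Am_3(R)$ over $aa'$ to the blocks $x,\bar x,bc$. Restrict the result to $[a'b]*Q'$, $[bc]*Q'$ and $[ca]*Q'$, and rename $a'$ as $a$. By the choice of $k$, the three pieces glue to a system on $\Bd[abc]*Q'$ extending $f$. We conclude by $\Am_3(R)$ over $x\bar x$.
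\end{proof}

\begin{lemma}\label{flag}
Every system on a flag complex $K$ amalgamates.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices, and then with the most edges. Let $u,v$ be non-adjacent, and let $R$ be spanned by their common neighbours. If $\Bd[uv]*R$ has fewer vertices than $K$, the system amalgamates on it. Then it extends to the flag complex $K\cup([uv]*R)$, which has more edges, a contradiction. So any two non-adjacent vertices are adjacent to all the others, and $K=[A]*O_n$. Now repeated use of $\Am_2(O_j)$ amalgamates the system.
\end{proof}

To pass to arbitrary complexes we use the Ne\v set\v ril--R\"odl theorem \cite{NR}, in the form of \cite[Theorem 1.2]{EHN}.

\begin{fact}\label{nr}
Let $\mathcal G$ consist of all linear orderings of the members of a free amalgamation class of finite relational structures. For $\Delta,\Gamma_0\in\mathcal G$ and $r<\omega$ there is $\Gamma\in\mathcal G$ such that every $r$-colouring of the copies of $\Delta$ in $\Gamma$ is constant inside some copy of $\Gamma_0$.
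\end{fact}

\begin{theorem}\label{twocones}
$\Am_2(R)$ holds for every complex $R$.
\end{theorem}

\begin{proof}
Let $f$ be a system on $\Bd[ab]*R$, and order the vertices of $R$. Let $\mathcal G$ be the class of finite ordered graphs whose vertices are labelled by vertices of $R$, so that each clique is mapped bijectively onto a face. Fact \ref{nr} applies to $\mathcal G$.

For $\Gamma\in\mathcal G$, with clique complex $\tilde\Gamma$, pull $f$ back to $\Bd[ab]*\tilde\Gamma$. By Lemma \ref{flag} the pullback extends to a system $g$ on $[ab]*\tilde\Gamma$. Fix Skolem functions on each model $g(sab)$, $s\in\tilde\Gamma$. To a clique $s$ with label set $\sigma$ we attach a many-sorted structure $\mathfrak A_s$. For each $t\subseteq s$, with label set $\tau$, it has the Skolemized model $g(tab)$ as its sort $\tau$, with constants for the elements of the models $f(\tau a)$ and $f(\tau b)$. It also has the transition maps between the sorts. Its language $\CL_\sigma$ depends only on $\sigma$, and $\CL_\tau\subseteq\CL_\sigma$ for $\tau\subseteq\sigma$.

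Let $\Gamma_0$ be the disjoint union of cliques $s(\sigma)$, one for each $\sigma\in R$, each ordered as its labels are. Given a finite set $\Phi$ of sentences, colour a clique $s$ by the set of members of $\Phi$ true in $\mathfrak A_s$. Applying Fact \ref{nr} once for each face, we find $\Gamma$, and a copy of $\Gamma_0$ in it, whose cliques have colours depending only on their labels. In this copy, $\mathfrak A_{s(\sigma)}$ and $\mathfrak A_{s(\tau)}$ agree on the $\CL_\tau$-sentences of $\Phi$ whenever $\tau\subseteq\sigma$. By compactness there are complete $\CL_\sigma$-theories $T_\sigma$, each a limit of theories of structures $\mathfrak A_s$, with $T_\tau\subseteq T_\sigma$ for $\tau\subseteq\sigma$.

Let $d(\sigma ab)$ be the set of closed terms of sort $\sigma$ modulo $T_\sigma$. Because of the Skolem functions, these are models of $T$ and the transition maps between them are elementary. So they extend $f$ to a diagram of models $d$ on $[ab]*R$. In $d(\sigma ab)$ we have $f(\sigma a)\ind_{f(\sigma)}f(\sigma b)$. Indeed, this is expressed by the sentences $\neg\varphi(\alpha,\beta)$, where $\alpha\in f(\sigma a)$, $\beta\in f(\sigma b)$, and $\varphi(x,\beta)$ forks over $f(\sigma)$, and these hold in every $\mathfrak A_s$ with label set $\sigma$. Now apply Remark \ref{list}(2) and Lemma \ref{straight}.
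\end{proof}

\section{A homotopy criterion for extending systems}\label{sec:htpy}

In this section we drop the assumption that the base is a model. {\bf We fix a closed set $B$, and all diagrams and systems are of models, over $B$.}

Let $K_r$ be the $r$-th barycentric subdivision of $K$. A diagram $f=f_0$ on $K$ induces diagrams $f_r$ on $K_r$: the value of $f_{r+1}$ on a chain of faces is the value of $f_r$ on its largest member. The following is simplicial approximation for the nerve of $\Mod_B$. It holds because Kan's $\mathrm{Ex}^\infty$ is a fibrant replacement \cite{Kan}.

\begin{fact}\label{kan}
Let $L\subseteq K$, let $f$ be a diagram on $L$, and let $\varphi\colon|K|\to X_B$ extend $|f|$. For some $r$ there is a diagram $d$ on $K_r$ which extends $f_r$, with $|d|\simeq\varphi$.
\end{fact}

In a simple theory no subdivision is needed.

\begin{theorem}\label{main}
Let $L$ be a full subcomplex of $K$ and let $f$ be a system on $L$. Let $\varphi\colon|K|\to X_B$ be a continuous map whose restriction to $|L|$ is homotopic to $|f|$. Then $f$ extends to a system $g$ on $K$ with $|g|\simeq\varphi$.
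\end{theorem}

\begin{proof}
By homotopy extension we may assume that $\varphi$ extends $|f|$.

\medskip
{\em Claim 1.} There are a complex $J\supseteq L$, a diagram $d\supseteq f$ on $J$, and a map $\psi\colon|K|\to|J|$ which is the identity on $|L|$, with $|d|\circ\psi\simeq\varphi$.

\medskip
{\em Proof of Claim 1.} Take $d$ on $K_r$ from Fact \ref{kan}. For each $j<r$, connect $L_j$ to $L_{j+1}$ by the usual triangulated cylinder. Its new faces consist of a face $\tau$ of $L_j$ and a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ in $L_j^+$ with $\tau\subseteq\sigma_0$. Give such a face the value $f_j(\sigma_k)$. We obtain a diagram on a triangulation $J$ of $|K|\cup(|L|\times[0,r])$, which is $f$ at the free end. By homotopy extension, the inclusion of $|K|$ is homotopic to a map which sends $|L|$ identically to that end. We have proved Claim 1.

\medskip
To \emph{subdivide an edge} $ab$ with link $R$ is to replace $[ab]*R$ by $[w]*\Bd[ab]*R$, where $w$ is an interior point of the edge.

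\medskip
{\em Claim 2.} After finitely many subdivisions of edges outside $L$, the complex $K$ carries a diagram which extends $f$ and induces a map homotopic to $\varphi$.

\medskip
{\em Proof of Claim 2.} Since $L$ is full, each point of $|K|$ has the form $tx+(1-t)y$, where $x\in|L|$ and $y$ is supported on the other vertices. Precompose $\psi$ with the map which replaces $t$ by $\min(1,2t)$, a map homotopic to the identity. Then $\psi(tx+(1-t)y)=x$ whenever $t\geq1/2$.

Subdivide at $t=3/4$ every edge with exactly one end in $L$. Now $\{t\leq3/4\}$ and $\{t\geq3/4\}$ are subcomplexes. Repeatedly bisect a longest edge of the first one, in a fixed linear embedding of $|K|$. The new edges of this subcomplex are at most $\sqrt3/2$ times as long as the bisected edge, so its mesh tends to $0$.

Once the mesh is small enough, $\psi$ maps the open star of each vertex $w$ into the open star of some vertex $\theta(w)$ of $J$. If $t(w)<5/8$, the star of $w$ is small, and this is the Lebesgue number lemma. If $t(w)\geq5/8$, the star lies in $\{t\geq1/2\}$, and $\theta(w)$ can be any vertex of $L$ at which $w$ has a positive coordinate in $K$. Thus $\theta$ is a simplicial approximation to $\psi$ which is the identity on $L$. The diagram $\sigma\mapsto d(\theta(\sigma))$ proves Claim 2.

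\medskip
The subcomplex $L$ is still full after these subdivisions. So by Lemma \ref{straight} we may take the diagram of Claim 2 to be a system. It remains to undo the subdivisions, last first. Suppose that $[ab]*R$ was replaced by $[w]*\Bd[ab]*R$. By Theorem \ref{twocones} and Remark/Definition \ref{over}, we may apply $\Am_2(R)$ over $w$. This extends the system to the complex obtained by adding $[wab]*R$. That complex contains both the subdivided and the unsubdivided one, and their inclusions are linearly homotopic. Restricting to the unsubdivided complex therefore changes neither $f$ nor the homotopy class.
\end{proof}

\begin{corollary}\label{cone}
\begin{enumerate}
\item Every map $|K|\to X_B$ is homotopic to $|f|$ for some system $f$ on $K$. In particular, $X_B$ is simply connected.
\item A system $f$ on $K$ extends to the cone $[w]*K$ if and only if $|f|$ is null-homotopic.
\item A system $f$ on a flag complex amalgamates if and only if $|f|$ is null-homotopic.
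\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $L=\{\emptyset\}$. A loop is then represented on $\Bd[abc]$, and Fact \ref{it} contracts it. For (2), note that $K$ is full in its cone. For (3), if $|f|$ is null-homotopic, extend $f$ to a cone and use Lemmas \ref{flag} and \ref{blocks} with $A=\{w\}$. The converse holds because a simplex is contractible.
\end{proof}

We now put a logic topology on homotopy classes.

\begin{remdef}\label{top}
Let $m$ enumerate a model containing $B$. Then $B$ is interdefinable with $m/E$, for an equivalence relation $E$ which is type-definable over $\emptyset$. For a finite poset $P$, a \emph{framed} $P$-diagram is a functor $d\colon P\to\Mod_B$ with a realization $m_i\in d(i)$ of $\tp(m/B)$ for each $i$. Every functor $P\to\Mod_B$ can be framed after passing to an ultrapower.

Regard a framed diagram as a many-sorted structure, with constants for the $m_i$. Up to isomorphism, these structures are the small members of an elementary class. The axioms say that the sorts are models of $T$, that the maps are elementary and compose, that $m_i\models\tp(m)$, and that for $i\leq j$ the image of $m_i$ is $E$-equivalent to $m_j$. Let $S_P$ be the Stone space of their complete theories.

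Elementarily equivalent framed diagrams have a common elementary extension, so they induce homotopic maps. By Corollary \ref{cone}(1), we get a surjection from $S_{K^+}$ to the set $[K,X_B]$ of free homotopy classes. We give $[K,X_B]$ the quotient topology. It does not depend on $m$, since for $m'\supseteq m$ forgetting constants is a continuous surjection of Stone spaces. As $X_B$ is simply connected, this topologizes $\pi_n(X_B)=[\Bd[s],X_B]$, where $|s|=n+2$.
\end{remdef}

\begin{theorem}\label{compact}
For every complex $K$, the space $[K,X_B]$ is compact Hausdorff. For $n\geq2$, $\pi_n(X_B)$ is a compact Hausdorff topological group, and $\pi_n(X_C)\to\pi_n(X_B)$ is continuous for closed $C\supseteq B$. In particular $\pi_n(|\Mod(T)|)$ is a compact Hausdorff group, which is metrizable if $T$ is countable.
\end{theorem}

\begin{proof}
We must show that homotopy is a closed relation on $S_{K^+}$. Triangulate $|K|\times[0,2]$ as a stack $J$ of two prisms, so that the union of its two ends is full. Let $W$ be the poset $J^+$ with a further copy of $K^+$ placed above each end. A $W$-diagram consists of a diagram on $J$ and morphisms from its ends to two diagrams on $K$, which are then homotopic.

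Conversely, let $d_0,d_1$ be framed diagrams on $K$ with $|d_0|\simeq|d_1|$. Lemma \ref{straight}, with $L=\{\emptyset\}$, gives systems $e_i$ and morphisms $e_i\to d_i^{\CU_i}$. By Theorem \ref{main}, $e_0$ and $e_1$ are the ends of a system on $J$. We obtain a $W$-diagram, and an ultrapower of it can be framed, keeping the frames of the $d_i$. So the homotopy relation is the image of the continuous restriction map $S_W\to S_{K^+}\times S_{K^+}$, and it is closed.

For the group operations, let $K$ be a triangulated $(n+1)$-sphere with three disjoint top faces removed. A triple in $\pi_n(X_B)$ arises from the three boundary spheres of a map $|K|\to X_B$ exactly when its sum is $0$. So the graph of $(x,y)\mapsto-x-y$ is a continuous image of $S_{K^+}$. A map of compact Hausdorff spaces with closed graph is continuous, and hence negation and addition are continuous.

If $m$ enumerates a model containing $C$, the Stone space for $C$ is a subspace of that for $B$. This gives the continuity of $\pi_n(X_C)\to\pi_n(X_B)$. If $T$ is countable and $B=\bdd(\emptyset)$, take $m$ countable. Then the Stone spaces are metrizable, and so are their Hausdorff quotients.
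\end{proof}

\section{$H_n(p)$ in simple theories}\label{sec:hom}

In this section $p\in S(B)$, where $B$ is closed. We first compare $H_n(p)$ with the homology of $X_B$. For a simplex $f$ of $p$ on $[s]$, write $X_f$ for $X_{f(s)}$.

\begin{proposition}\label{ss}
There is a first quadrant spectral sequence
\[E^1_{k,l}=\bigoplus_{f\text{ a $k$-simplex of }p}H_l(X_f)\ \Longrightarrow\ H_{k+l}(X_B),\]
with $E^2_{k,0}=H_k(p)$ for $k\geq1$. Let $\kappa\colon H_n(X_B)\to H_n(p)$ be its edge map. If a $p$-system $f$ on an $n$-sphere has a morphism over $B$ to a diagram of models $e$, then $\kappa$ sends the class of $|e|$ to the class of $f$, up to sign.
\end{proposition}

\begin{proof}
Call a model \emph{rich} if it contains a $B$-independent sequence of $(|T|+|B|+|x|)^+$ realizations of $p(x)$. By local character, given finitely many realizations of $p$, some member of such a sequence is independent from them over $B$. The ultrapower by one sufficiently regular ultrafilter makes every model rich, functorially. So we may compute $X_B$ and the $X_f$ using rich models only.

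Let $\mathbf D_{k,l}$ be the free abelian group on the data
\[f(s)\xrightarrow{\ j\ }M_0\to\dots\to M_l,\]
where $f$ is a $k$-simplex on $[s]$, the $M_i$ are rich, and the maps are over $B$. Taking faces of $f$, and faces of the chain of models, makes $\mathbf D$ a double complex. Its homology in the direction $l$ is the stated $E^1$ page. As each $X_f$ is connected, the bottom row of this page is the chain complex of $p$.

For the other direction, fix the chain of models. We claim that the augmented complex of pairs $(f,j)$ is exact. Given finitely many pairs, choose a number $w$ above all their vertices, and a realization $a\in M_0$ of $p$ independent over $B$ from all their images. Extend each $f$ to $[sw]$ by sending $uw$ to the closure, in $M_0$, of $a$ and the image of $f(u)$. This construction commutes with taking faces, so it cones off any given cycle. Hence the total homology of $\mathbf D$ is $H_*(X_B)$.

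For the last assertion, let $K$ be the sphere. We may assume that $e$ consists of rich models. Form the analogous double complex from the chains $\sigma\subseteq\tau_0\subseteq\dots\subseteq\tau_l$ in $K^+$, with $\dim\sigma=k$. Both of its augmentations, to the chains of $K$ and to those of the nerve of $K^+$, are isomorphisms on homology. The morphism $f\to e$ maps it to $\mathbf D$, compatibly with the augmentations, and the assertion follows.
\end{proof}

Consider the condition
\[(*)_n\qquad X_C\text{ is $(n-1)$-connected for every closed set }C.\]
By Corollary \ref{cone}(1), $(*)_2$ holds in every simple theory.

\begin{lemma}\label{lift}
Assume $(*)_n$. Every system $f$ on a complex of dimension at most $n$ has a morphism to a system of models with the same base.
\end{lemma}

\begin{proof}
We treat the non-empty faces $\sigma$ in order of decreasing size. Suppose that all faces properly containing $\sigma$ carry models, and let $L$ be the link of $\sigma$. Then $\lambda\mapsto f(\sigma\lambda)$ is a system of models on $L$ over $f(\sigma)$. It is null-homotopic since $\dim L<n$, so it extends to a system $g$ on a cone $[w]*L$. For any such $g$, put $f'(\sigma\lambda)=g(w\lambda)$ for $\lambda\in L$, and leave the other faces unchanged. It suffices to check that $f'$ is a system.

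Work in $g(w\lambda)$. List first the faces of $\sigma\lambda$ not containing $\sigma$, and then the faces $\sigma\mu$, $\mu\subseteq\lambda$, compatibly with inclusion. Fix $\mu$. Let $E$ be the union of the sets $f(\tau)$ with $\sigma\not\subseteq\tau\subseteq\sigma\lambda$, and let $V$ and $W$ be the unions of the $g(\mu')$ and of the $g(w\mu')$, for $\mu'$ listed before $\mu$. Define $E_0,V_0,W_0$ in the same way, using only $\tau\subseteq\sigma\mu$ and $\mu'\subsetneq\mu$. Since $f$ and $g$ are systems,
\[g(\mu)\ind_{E_0V_0}EV,\qquad g(\lambda)\ind_VW,\qquad g(w\mu)\ind_{g(\mu)W_0}g(\lambda)W.\]
As $E\subseteq g(\lambda)$, the first two give $g(\mu)\ind_{E_0W_0}EW$. With the third we get $g(w\mu)\ind_{E_0W_0}EW$, as Remark \ref{list}(1) requires.
\end{proof}

\begin{theorem}\label{homology}
Let $n\geq2$, assume $(*)_n$, and let $a\models p$.
\begin{enumerate}
\item There is an exact sequence
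\[\pi_n(X_{\bdd(Ba)})\to\pi_n(X_B)\to H_n(p)\to0.\]
Thus $H_n(p)$ is a compact Hausdorff group. If $a$ enumerates a model containing $B$, then $H_n(p)\cong\pi_n(X_B)$.
\item Given any triangulated $n$-sphere, every element of $H_n(p)$ is the class of a $p$-system on it. In particular, it is the class of an $n$-shell.
\item An $n$-shell which is a boundary bounds a chain of length $n+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The rows $0<l<n$ of the spectral sequence vanish. So
\[\bigoplus_fH_n(X_f)\to H_n(X_B)\xrightarrow{\ \kappa\ }H_n(p)\to0\]
is exact, where $f$ ranges over the $0$-simplices. These are all isomorphic over $B$, so all the summands have the same image. By the Hurewicz theorem, we may replace $H_n(X_f)$ and $H_n(X_B)$ by homotopy groups. The image is closed by Theorem \ref{compact}, and it is $0$ if $\bdd(Ba)$ is a model.

(2) By Corollary \ref{cone}(1) and Lemma \ref{straight}, each element of $\pi_n(X_B)$ is represented by a system of models $e$ on the given sphere, in which every vertex model $e(v)$ contains some $a_v\models p$. The sets $\bdd(B,a_v:v\in\sigma)\subseteq e(\sigma)$ form a $p$-system. Now use (1) and Proposition \ref{ss}.

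(3) Let the shell be given by a $p$-system $f$ on $\Bd[v\tau]$, where $v$ is one of its vertices, and put $L=\Bd[\tau]$. Carry out the construction of Lemma \ref{lift} at every face except $\{v\}$, and call the result $f'$. Each cone $g_i$, with apex $w_i$, on the system $\lambda\mapsto f'(v\lambda)$ over $f(v)$ completes the construction, and gives a morphism from $f$ to a system of models $e_i$.

Choose any such cone $g_0$. By Proposition \ref{ss} and (1), the class $[e_0]\in\pi_n(X_B)$ comes from $\pi_n(X_{f(v)})$. The complex $[w_0]*L$ is contractible, and it is full in the $n$-sphere $\Sigma=\Bd[w_0w_1]*L$. So by Theorem \ref{main}, $g_0$ extends to a system $g=g_0\cup g_1$ on $\Sigma$ representing any chosen element of $\pi_n(X_{f(v)})$.

Define a diagram on $[\tau]\cup\Sigma$ by using $f'$ on $[\tau]$, and $g$ on the faces containing $w_0$ or $w_1$. On the sphere $[\tau]\cup([w_i]*L)$ it is $e_i$, with $v$ renamed $w_i$. On $\Sigma$ it has a morphism to $g$. Hence $[e_1]=[e_0]\pm[g]$ in $\pi_n(X_B)$, and we can choose $g$ so that $[e_1]=0$.

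By Corollary \ref{cone}(2), $e_1$ extends to a cone, whose apex $c$ we take to be a number above all the vertices. By Lemma \ref{straight} we may assume that the model at $c$ contains some $a_c\models p$. Sending $\sigma c$ to the closure of $a_c$ and the image of $f(\sigma)$ extends $f$ to a $p$-system on the cone. Its $n+2$ top faces, with alternating signs, form the required chain.
\end{proof}

\begin{corollary}\label{h2}
For every type $p$ over a closed set in a simple theory, $H_2(p)$ is a compact Hausdorff abelian group, and every $2$-shell which is a boundary bounds a $3$-chain of length $4$.
\end{corollary}

We can now say what the homology groups measure. The next theorem also shows that $(*)_n$ means exactly that $H_1,\dots,H_{n-1}$ vanish for all types.

\begin{theorem}\label{equiv}
For $n\geq1$ the following are equivalent, where $p$ ranges over all types over closed sets.
\begin{enumerate}
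\item $H_k(p)=0$ for all $p$ and $1\leq k\leq n$.
\item Every $p$ has weak $(k+2)$-amalgamation for $1\leq k\leq n$.
\item $X_C$ is $n$-connected for every closed set $C$.
\item For every $p$, each $p$-system on a flag complex of dimension at most $n$ extends to a simplex of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
First we show (3)$\Rightarrow$(4). By Lemma \ref{lift} the $p$-system maps to a system of models. The latter is null-homotopic, so it amalgamates by Corollary \ref{cone}(3). In the amalgam the given realizations of $p$ are independent, and their closures give the new faces.

For $n=1$ all four statements are true: (3) by Corollary \ref{cone}(1), (1) by Proposition \ref{ss}, and (2) by the independence theorem. For $n\geq2$ we may assume by induction that all four hold for $n-1$, so that $(*)_n$ holds. Then Theorem \ref{homology}(1) gives (1)$\Leftrightarrow$(3), and Theorem \ref{homology}(2),(3) give (1)$\Leftrightarrow$(2). Finally (4)$\Rightarrow$(1) follows from Theorem \ref{homology}(2) for the sphere $O_{n+1}$, since a cycle made of faces of one simplex is a boundary.
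\end{proof}

\begin{remark}
The introduction of \cite{CY} announces that $\pi_2$ vanishes for stable theories. This cannot hold in general, by Theorem \ref{homology}(1) and the stable examples with $H_2(p)\neq0$ in \cite{GKK2}.
\end{remark}

\section{Examples}\label{sec:ex}

We first note that the hypotheses of Section \ref{sec:htpy} are needed.

\begin{example}
The generic tetrahedron-free hypergraph is simple, and it has a system of models on $\Bd[abcd]$, over a model, which does not amalgamate \cite{U}. This system is null-homotopic. So ``full'' cannot be dropped from Theorem \ref{main}, nor ``flag'' from Corollary \ref{cone}(3). The dense cyclic order is rosy and has $\pi_2=\mathbb Z$ \cite{CY}, so Theorem \ref{compact} fails for rosy theories.
\end{example}

The rest of the section shows that, for countable theories, Theorem \ref{compact} and Corollary \ref{h2} give the only restriction on the groups.

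\begin{theorem}\label{realize}
Let $n\geq2$. The groups $\pi_n(|\Mod(T)|)$ of countable simple theories $T$ are exactly the compact metrizable abelian groups. So are the groups $H_2(p)$ of types $p$ over $\bdd(\emptyset)$ in such theories.
\end{theorem}

{\bf Fix $n\geq2$ and a closed subgroup $G$ of $(\mathbb R/\mathbb Z)^\omega$.} Every compact metrizable abelian group has this form. A \emph{cocycle} on a set is an alternating simplicial $n$-cocycle on the simplex spanned by the set, with values in $G$ unless stated otherwise. An $n$-cocycle on a subcomplex extends to the whole simplex if and only if it is a coboundary. In particular, cocycles on two sets which agree on the intersection extend to the union.

We build a theory of a generic cocycle. As in \cite{Ch}, its values are coded by converging finite labels, and unary functions mark the tuples whose labels may converge more slowly. We use Hoffman's lemma \cite{Ho}.

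\begin{fact}\label{hoffman}
For each real matrix $\Lambda$ there is a constant $C$ with the following property. If the system of inequalities $\Lambda z\leq b$ is solvable, and $z_0$ violates each of them by at most $\delta$, then there is a solution within distance $C\delta$ of $z_0$.
\end{fact}

For $m\geq1$, let $G_m$ be the projection of $G$ to the first $m$ coordinates, and let $\mathfrak g_m\subseteq\mathbb R^m$ be its Lie algebra. Let $\|g\|_m$ be the largest distance to $0$ among the first $m$ coordinates of $g$. Choose positive numbers $\eps_m<1/(10(n+2))$ so small that the shortest real lift of any element of $G_m$ of norm at most $10\eps_m$ lies in $\mathfrak g_m$. We also require $\eps_{m+1}\leq\eps_m/(C_m+10)$, where the constant $C_m$ appears in the proof of Lemma \ref{safe} and depends only on $n$, $m$ and $\mathfrak g_m$. Finally choose finite sets $N_m\subseteq G$ which are $\eps_m/2$-dense for $\|\cdot\|_m$.

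\begin{definition}
The language has unary functions $F_{m,i}$ for $i<m<\omega$. For each $m\geq1$ it also has finitely many relations, which code a \emph{label} $u_m(\tau)\in N_m$ for every tuple $\tau$ of $n+1$ distinct elements. Put $F_m(x)=\{F_{m,i}(x):i<m\}\setminus\{x\}$.

A tuple is \emph{$m$-loose} if, for one of its entries $x$, all the others lie in $F_m(x)$. A finite set $D\not\ni x$ is \emph{$m$-safe for $x$} if every cocycle $c'$ on $D$ with $\|c'-u_{m+1}\|_m\leq3\eps_{m+1}$ extends to a cocycle on $Dx$ which satisfies $\|c'-u_m\|_m\leq2\eps_m$ on all tuples containing $x$.

Let $\CK$ be the class of structures, possibly empty, such that:
\begin{enumerate}
\item the relation $y\in\bigcup_mF_m(x)$ has no directed cycle;
\item $\|u_{m+1}(\tau)-u_m(\tau)\|_m$ is at most $2\eps_m+\eps_{m+1}$ if $\tau$ is $m$-loose, and at most $\eps_m$ otherwise;
\item $c=\lim_mu_m$, extended by $0$ to tuples with repetitions, is a cocycle;
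\item for all $x$ and $m$, every subset of $F_m(x)$ is $m$-safe for $x$.
\end{enumerate}
\end{definition}

\begin{remark}\label{K}
\begin{enumerate}
\item By condition (2) the limit $c$ exists, and it depends continuously on quantifier-free types. We have
\[\|c-u_m\|_m\leq2\eps_m+4\eps_{m+1}\leq3\eps_m,\]
and $\|c-u_m\|_m\leq\eps_m+3\eps_{m+1}$ on tuples which are not $m$-loose. Whether $D$ is $m$-safe for $x$ depends only on $u_m$ on the tuples containing $x$, and on $u_{m+1}$ on $D$. So $\CK$ is a universal class.
\item Given a value $c(\tau)$, \emph{nearest labels} are labels with $\|c(\tau)-u_m(\tau)\|_m\leq\eps_m/2$. They satisfy the stricter bound in condition (2).
\item Let a set $W$ be a union of members of $\CK$, any two of which meet in a common substructure. If their cocycles extend to a cocycle on $W$, then $W$ becomes a member of $\CK$ extending all of them, by giving the new tuples nearest labels. Indeed, each instance of conditions (1) and (4) lies inside one of the given structures.
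\end{enumerate}
\end{remark}

\begin{lemma}\label{safe}
Let $Ax\in\CK$, where $A$ is a substructure and $x\notin A$. Every $D\subseteq A$ with $|D|\leq m$ is $m$-safe for $x$.
\end{lemma}

\begin{proof}
Let $c'$ be a cocycle on $D$ with $\|c'-u_{m+1}\|_m\leq3\eps_{m+1}$, so that $\|c'-c\|_m\leq6\eps_{m+1}$. Put $D_1=D\cap F_m(x)$. Project to $G_m$, and identify small elements with their shortest lifts in $\mathfrak g_m$. Consider the following conditions on a $\mathfrak g_m$-valued cocycle $z$ on $D_1x$:
\[z=c'-c\ \text{ on }D_1,\qquad\|z+c-u_m\|_m\leq2\eps_m\ \text{ on tuples containing }x.\]
This is a linear system, and for given $m$ there are finitely many possibilities for its matrix. It is solvable. Indeed $D_1$ is $m$-safe, the resulting extension differs from $c$ by at most $5\eps_m$, and so small a cocycle lifts to a real cocycle. Moreover $z=0$ violates the system by at most $6\eps_{m+1}$.

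By Fact \ref{hoffman} there is a solution whose norm is at most a constant times $\eps_{m+1}$. Using a fixed linear extension operator, extend it, together with $c'-c$ on $D$, to a cocycle $z$ on $Dx$. Then $\|z\|_m\leq C_m\eps_{m+1}$ for a constant $C_m$.

A tuple of $Dx$ which contains $x$ and is not inside $D_1x$ is not $m$-loose. On such a tuple, $\|z+c-u_m\|_m\leq\eps_m+(C_m+3)\eps_{m+1}\leq2\eps_m$. So $c+z$ is as required, except that its values lie in $G_m$. We may assume $D\neq\emptyset$, and pick $d\in D$. Then $c+z$ is the coboundary of $(c+z)(d,-)$. Lift this cochain to $G$, extending $c'(d,-)$, and take the coboundary.
\end{proof}

\begin{proposition}\label{TG}
The theory of $\CK$ has a model completion $T_G$. It is complete and simple, it eliminates quantifiers, and $A\ind_CD$ holds for real sets if and only if $\langle A\rangle\cap\langle D\rangle\subseteq\langle C\rangle$.
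\end{proposition}

\begin{proof}
By Remark \ref{K}(3), $\CK$ has disjoint amalgamation, including over the empty structure. Let $\varphi(\bar x,\bar y)$ be quantifier-free. The set of quantifier-free types of tuples $\bar a$ such that $\varphi(\bar x,\bar a)$ is realized in an extension of $\langle\bar a\rangle$ is closed, by compactness. We show that it is open. It is then defined by a quantifier-free formula, and this gives a complete model completion with quantifier elimination.

Suppose first that $Ax\models\varphi(x,\bar a)$, with $Ax$ as in Lemma \ref{safe} and $\bar a$ any tuple from $A$. Let $D$ consist of $\bar a$ and the values in $A$ of the subterms of $\varphi$. Take $m\geq|D|$ larger than all indices occurring in $\varphi$. Let $A'\in\CK$ contain a copy of $D$ with the same labels $u_j$ and the same true equations $F_{j,i}(d)=d'$, for $j\leq m+1$. This is a quantifier-free condition. We construct $A'x\in\CK$ satisfying $\varphi(x,\bar a)$.

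For $j<m$, keep the value $F_{j,i}(x)$ if it lies in $D$, and make it $x$ otherwise. Arrange that $F_m(x)=D$, and $F_j(x)=\emptyset$ for $j>m$. By Lemma \ref{safe}, the cocycle of $A'$ extends from $D$ to $Dx$ within $2\eps_m$ of the old labels $u_m$ on tuples containing $x$. Extend it further to $A'x$. On tuples of $Dx$ containing $x$, keep the old labels $u_j$ for $j\leq m$. All other new labels are nearest labels. The tuples of $Dx$ containing $x$ are now $m$-loose, and their looseness below $m$ is unchanged, so condition (2) holds. Condition (4) for $x$ is inherited below $m$, holds at $m$ by Lemma \ref{safe}, and is trivial above $m$. Thus $A'x\in\CK$, and it satisfies $\varphi(x,\bar a)$.

In general, let $\varphi(\bar x,\bar a)$ be realized in an extension of $A=\langle\bar a\rangle$, and let $Z$ be the finite set of values of subterms outside $A$. Redefine $F_{m,i}(z)=z$ whenever $z\in Z$ and the old value is outside $A\cup Z$. Then $A\cup Z\in\CK$, and $\varphi$ still holds. By condition (1), $A\cup Z$ is reached from $A$ by a finite chain of one-point extensions. Applying the first case to these, from the top down, proves openness.

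Since all functions are unary, $\langle A\cup D\rangle=\langle A\rangle\cup\langle D\rangle$. So the stated relation is invariant, symmetric, monotone and transitive, and it has finite and local character. Extension follows from disjoint amalgamation. The independence theorem over a model $M$ follows from Remark \ref{K}(3), since the union of the three simplices involved is a cone on any point of $M$. By the Kim--Pillay theorem \cite{KP}, $T_G$ is simple and the relation is non-forking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $T=T_G$ and $B=\bdd(\emptyset)$. By Theorems \ref{compact} and \ref{homology}(1), it suffices to show that $\pi_n(X_B)\cong G$.

Choose a point in each model. Send a chain $M_0\to\dots\to M_n$ to the value of $c$ at the images in $M_n$ of the chosen points. This is an $n$-cocycle on the nerve of $\Mod_B$, so it defines a homomorphism $\chi\colon\pi_n(X_B)\to G$. Let $d$ be a diagram of models on $K=\Bd[\{0,\dots,n+1\}]$, and take any points $a_i\in d(\{i\})$. Changing the chosen points changes the pullback of the cocycle to $K^+$ by a coboundary. Using the image of $a_{\min\sigma}$ in $d(\sigma)$, we find that
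\[\chi[d]=\sum_i(-1)^ic(a_0,\dots,\widehat{a_i},\dots,a_{n+1}),\]
each term being computed in the corresponding top face. We may take the $a_i$ among the constants of a frame, so $\chi$ is continuous.

Let $d$ be a system of models on $K$. By Proposition \ref{TG}, its models glue to a set $W$ in which $d(\sigma)\cap d(\tau)=d(\sigma\cap\tau)$, where $d(\emptyset)$ has no real points. Choose $r\colon W\to\{0,\dots,n+1\}$ which maps each $d(\sigma)$ into $\sigma$. Let $Y$ be the union of the simplices spanned by the sets $d(\sigma)$. The maps $r$ and $i\mapsto a_i$ are inverse homotopy equivalences between $Y$ and $K$.

If $\chi[d]=0$, then $c$ is therefore a coboundary on $Y$. By Remark \ref{K}(3) and quantifier elimination, all the $d(\sigma)$ embed compatibly into one model. As $K$ is connected, these embeddings agree on $B$, so we may assume that they fix $B$. Hence $|d|$ is null-homotopic. By Corollary \ref{cone}(1), $\chi$ is injective.

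For surjectivity, take any such system $d$, a top face $\tau$ of $K$, and $g\in G$. Let $c_g$ be the cocycle on the set $\tau$ whose value on the increasing enumeration is $g$. The cocycle $c+r^*c_g$ on $\bigcup_{\sigma\subsetneq\tau}d(\sigma)$ agrees with $c$ on each of these sets $d(\sigma)$. By Remark \ref{K}(3), it gives a new structure on this union. Replace $d(\tau)$ by a model containing that structure. Since $\Bd[\tau]$ is connected, we may again assume that the maps fix $B$. This changes $\chi[d]$ by $\pm g$. So $\chi$ is a continuous bijective homomorphism of compact Hausdorff groups, and hence an isomorphism.
\end{proof}

\begin{corollary}
There is a Lascar strong type $p$ in a countable simple theory with $H_2(p)\cong\mathbb R/\mathbb Z$.
\end{corollary}

\end{document}
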